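# A short proof that limbs of the Mandelbrot set with equal denominators are homeomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudko and Schleicher proved that two limbs of a hyperbolic component with equal denominators are homeomorphic by a map that preserves periods. We give a simpler proof, which does not assume the Decoration Theorem. We match the hyperbolic components by counting periodic angles, and then embed both limbs onto the same subset of a product of Mandelbrot sets. Continuity comes from a single first-entry argument.

## 1. Introduction

Let $M$ be the Mandelbrot set of the family $f_c(z)=z^2+c$. For a hyperbolic component $A$, let $L_{p/q}(A)$ be its closed $p/q$-limb. Let $\tau_A\colon M\to M_A$ be the tuning homeomorphism onto the small copy of $M$ with main component $A$.

**Theorem.** *Let $H$ be any hyperbolic component, and let $L=L_{p/q}(H)$ and $L'=L_{p'/q}(H)$. There is a homeomorphism $h\colon L\to L'$ that maps each hyperbolic component $A\subset L$ onto a hyperbolic component $A'$ of the same period. Moreover, $h\circ\tau_A=\tau_{A'}$.*

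### Previous results

Branner and Fagella [BF] used surgery to construct homeomorphisms between limbs with equal denominators, but these change periods. Lau and Schleicher [LS] found a period-preserving combinatorial bijection and conjectured the Theorem. Dudko and Schleicher [DS] proved it, and I know of no other proof. Local connectivity of $M$, which would reduce the problem to combinatorics, remains open to my knowledge; see [D2].

Besides tuning and Yoccoz's theorem, the proof in [DS] uses the combinatorial model of $M$, four theorems on angled internal addresses, and the Decoration Theorem. The last says that the components of $M\setminus M_A$ shrink to points, and it carries the analytic difficulty. It has two proofs, each a separate paper:

- Dudko [D1] divides decorations into "simple" and "unsimple" ones and builds different parapuzzle annuli for each kind.
- Petersen and Roesch [PR] build infinite systems of boxes, separately for primitive and satellite copies.

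### What is new

The statement is that of [DS]. The proof is simpler in three ways.

1. The analytic difficulty is settled by one lemma, proved in full (Lemma 3). It pulls back one of two fixed discs, with degree at most two. It needs neither of the case distinctions above, and no system of parapuzzle pieces.
2. The bijection $A\mapsto A'$ and its compatibility with limbs and tuning are proved by counting (Proposition 2). From the theory of internal addresses we keep only a uniqueness statement for hyperbolic components.
3. No model of $M$ is used and no map has to be lifted. The two limbs embed onto the same compact set (Section 5).

Some ideas are borrowed. Passing to a deeper copy and surrounding a decoration by an annulus is the strategy of both [D1] and [PR]. The transfer of annuli to parameter space is Shishikura's [R]. Widths of wakes appear in [LS], as does the parity in Lemma 1(c), in the form of kneading sequences. Like [DS], [D1] and [PR], we use Yoccoz's theorem.

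## 2. Classical background

All the results quoted in this section predate the Decoration Theorem. From now on, a *component* means a hyperbolic component unless another set is named. We write $|A|$ for the period of $A$, and $\heartsuit$ for the component of period 1.

Let $G_c$ and $\varphi_c$ be the Green function and Böttcher coordinate of $f_c$. The map $c\mapsto\varphi_c(c)$ is a conformal isomorphism $\mathbb C\setminus M\to\mathbb C\setminus\overline{\mathbb D}$. Every point of $\partial M$ is a limit of centers of components [DH1].

### Wakes and limbs [DH1, Mi, Hu]

Two parameter rays land at the root of $A$. Their angles are $\theta_A^-<\theta_A^+$, taken to be $0$ and $1$ for $\heartsuit$. They bound the open *wake* $W_A\supset A$, of *width* $w(A)=\theta_A^+-\theta_A^-$. The numbers $i/(2^n-1)$, $0\le i\le 2^n-1$, are exactly the angles of the components of period dividing $n$, and each occurs once.

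Wakes are nested or disjoint. For $A\ne B$ we write $A<B$ if $\overline{W_B}\subset W_A$.

The limb $L_{r/s}(A)$ is the part of $M$ in the closed wake of the $r/s$-satellite of $A$. It is compact and connected, and it meets $\overline A$ only at its own root. By Douady's tuning formula for angles (see [LS]), its wake has width
$$w(L_{r/s}(A))=w(A)\,\frac{(2^n-1)^2}{2^{sn}-1},\qquad n=|A|. \tag{1}$$
The set $M\cap\overline{W_A}$ is the union of $\overline A$ and the limbs of $A$, and the diameters of these limbs tend to $0$ as $s\to\infty$.

We will use the following observation twice.

> **Observation.** Let $X\subset M$ be compact. Suppose $M\setminus X$ is partitioned into sets $D$ with $\overline D=D\cup\{a_D\}$ and $a_D\in X$, and that for each $\varepsilon>0$ only finitely many have diameter above $\varepsilon$. Then the retraction $M\to X$ sending each $D$ to $a_D$ is continuous.

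Indeed, a convergent sequence has a subsequence lying in $X$, or in a single $D$, or in pairwise distinct sets $D$. In the last case the retraction moves its terms by distances tending to $0$.

Define $\lambda_A\colon M\to\overline{\mathbb D}$ to be the multiplier homeomorphism on $\overline A$, the constant $e^{2\pi i r/s}$ on $L_{r/s}(A)$, and $1$ outside $W_A$. By the Observation it is continuous. It takes only countably many values off $\overline A$. Hence:

**(C)** *$\lambda_A$ is constant on every connected subset of $M$ that meets $\overline A$ in at most one point.*

In particular, $\lambda_A$ has a constant value $\lambda_A(B)$ on each component $B\neq A$, and $A<B$ if and only if $\lambda_A(B)\ne1$. Also, $\lambda_A$ is constant on any limb that does not contain $A$.

### Tuning [DH2, Ha, Mi, S2]

The homeomorphism $\tau_A\colon M\to M_A\subset M\cap\overline{W_A}$ maps each component $C$ onto a component $A*C$ of period $|A||C|$. We have
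$$A*\heartsuit=A,\qquad \tau_{A*C}=\tau_A\circ\tau_C,\qquad \lambda_{A*C}\circ\tau_A=\lambda_C .$$
If $B$ is not of the form $A*C$, then $\overline B$ meets $M_A$ in at most one point. Two small copies that meet are nested.

A *decoration* of $M_A$ is a connected component of $M\setminus M_A$. Its closure meets $M_A$ in exactly one *attaching point*, which is the root of $A$ or a Misiurewicz point.

A parameter is *infinitely renormalizable* if it lies in infinitely many small copies. In that case the closure of its critical orbit contains no periodic point [Mc, Theorem 8.1]. In particular, roots and attaching points are not infinitely renormalizable.

### Separation

**(U)** *If $B_1\ne B_2$ both have period $n$, then $\lambda_A(B_1)\ne\lambda_A(B_2)$ for some $A$ with $|A|<n$.*

This is the theorem that a component is determined by its angled internal address [LS, Theorem 9.2]. The address of $B$ is read off from $|B|$, the components $A<B$ of smaller period, and the limbs of these that contain $B$.

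**(Y)** *If $x\in M$ is not infinitely renormalizable and $y\in M\setminus\{x\}$, then $\lambda_A(x)\ne\lambda_A(y)$ for some $A$.*

This is Yoccoz's theorem, together with its counterpart on closures of components, in the form "the fiber of $x$ is trivial" [Hu, S1, S2]. To translate, note that by [S1, Proposition 7.6] the points $x$ and $y$ are separated by two periodic parameter rays. These either land together at the root of some $A$, or land on $\partial A$ and are joined by an arc in $A$. Such a line cannot separate two points of a level set of $\lambda_A$.

### Sectors [Mi]

See also the summary in [D1, §3.1]. Let $n=|A|\ge2$ and $c\in W_A$.

The dynamic rays of angles $\theta_A^\pm$ land together and bound an open sector $V_A(c)\ni c$. The rays of angles $\theta_A^\pm\mp2^{-n}w(A)$ land together and bound an open subsector $Z_A(c)$. The map $f_c^n$ sends the strip $Y_A=V_A\setminus\overline{Z_A}$ onto $V_A$, and sends each of these two ray pairs onto $\partial V_A$. The two ray pairs and their finitely many forward images move holomorphically over $W_A$, respecting Böttcher coordinates. Furthermore:

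**(N)** *$f_c^j(\partial V_A\cup\partial Z_A)\cap V_A=\emptyset$ for all $j\ge1$.*

**(R)** *A parameter $c\in M\cap W_A$ lies in $M_A$ if and only if $f_c^j(c)\notin Z_A(c)$ for all $j\ge0$.*

### Holomorphic motions [Sł, DH2, R]

**(H)** *Let $\Lambda$ be a Jordan domain with base point $c_0$, and let $\Lambda_0\Subset\Lambda$ be open. Every holomorphic motion of a subset of $\mathbb C$ over $\Lambda$ extends to a holomorphic motion $g_c$ of $\mathbb C$. For every holomorphic $\psi\colon\Lambda\to\mathbb C$, the map $c\mapsto g_c^{-1}(\psi(c))$ is continuous on $\Lambda$ and $K$-quasiregular on $\Lambda_0$. Here $K$ depends only on $\Lambda$, $\Lambda_0$ and $c_0$.*

## 3. Matching the components

Among the components of period dividing $j$, let $\beta_j(A)$ count those that are $\ge A$, and let $\nu_j(A)$ count those that are $\le A$.

**Lemma 1.**

(a) *The width of a wake determines how many components of each period it contains. Conversely, $n=|A|$ and $\beta_n(A)$ determine $w(A)$.*

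(b) *If $A<B$ and $|B|\le|A|$, then $\lambda_A(B)=-1$.*

(c) *$\nu_{j+|A|}(A)\equiv\nu_j(A)\pmod 2$ for all $j\ge1$.*

*Proof.* (a) Put $\ell=(2^j-1)w(A)$. The interval $[\theta_A^-,\theta_A^+]$ contains exactly $2\beta_j(A)$ multiples of $1/(2^j-1)$. This number is $\lfloor\ell\rfloor$ or $\lfloor\ell\rfloor+1$, and only one of these is even. So $w(A)$ determines every $\beta_j(A)$, and hence the count for each exact period. If $j=|A|$, both endpoints are such multiples, so $\ell=2\beta_j(A)-1$.

(b) Let $n=|A|$. Then $w(B)\ge1/(2^n-1)$. By (1), every limb of $A$ with denominator $s\ge3$ is narrower than this.

(c) Let $\theta=\theta_A^-$. A component $\le A$ has exactly one of its two angles in $[0,\theta]$. Any other component has none or both. Therefore, modulo 2,
$$\nu_j(A)\equiv1+\lfloor(2^j-1)\theta\rfloor=1+\lfloor2^j\theta\rfloor+\big\lfloor\{2^j\theta\}-\theta\big\rfloor .$$
The parity of $\lfloor 2^j\theta\rfloor$ is the $j$-th binary digit of $\theta$. Both this digit and the fractional part $\{2^j\theta\}$ have period $|A|$ in $j$. ∎

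**Proposition 2.** *There is a period-preserving bijection $A\mapsto A'$ from the components in $L$ to those in $L'$ such that*
$$(B*C)'=B'*C\qquad\text{and}\qquad\lambda_{A'}\circ\tau_{B'}=\lambda_A\circ\tau_B \tag{2}$$
*for all components $A,B\subset L$ and all components $C$.*

*Proof.* We first construct, by induction on the period, a bijection satisfying
$$|A'|=|A|,\qquad w(A')=w(A),\qquad \lambda_{A'}(B')=\lambda_A(B)\quad(A\ne B). \tag{3}$$
Suppose this is done for periods below $n$. Call a component in $L$ or $L'$ *old* if its period is below $n$, and *new* if its period is $n$.

A *cell* of $L$ is $L$ itself or a limb of an old component in $L$. Cells are nested or disjoint. They correspond to the cells of $L'$ by $L\mapsto L'$ and $L_{r/s}(A)\mapsto L_{r/s}(A')$. By (1) and (3), this correspondence preserves widths, inclusions between cells, and inclusions of old components in cells. Say that an old or new component *belongs* to the smallest cell containing it.

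Fix a cell $E$ of $L$. It is a limb of a component $A$, which is either old or equal to $H$. Let $C_1,\dots,C_k$ be the old components belonging to $E$.

*Matching the new components.* Two new components belonging to $E$ would have the same value of $\lambda_X$ for every $X$ with $|X|<n$. By (U), at most one new component belongs to $E$. Every other new component contained in $E$ lies in the wake of exactly one $C_i$. By Lemma 1(a), the widths of $E$ and of the $C_i$ therefore decide whether a new component $B$ belongs to $E$.

So such a $B$ exists if and only if a new component $B'$ belongs to the corresponding cell $E'$. This extends the bijection to period $n$. Since $B$ and $B'$ lie in corresponding cells, $\lambda_{X'}(B')=\lambda_X(B)$ for all old $X$.

*Comparing $\lambda_B$ and $\lambda_{B'}$.* The only component $X$ of period at most $n$ that can satisfy $A<X<C_i$ is $B$. Writing $[\,\cdot\,]$ for the truth value of a statement, we get
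$$[B<C_i]=\nu_n(C_i)-\nu_n(A)-\big[\,|C_i|\text{ divides }n\,\big].$$
For old $X$, Lemma 1(c) gives $\nu_n(X)\equiv\nu_{n-|X|}(X)\pmod 2$. The latter number counts only old components and components $\le H$, so it is the same for $X$ and $X'$. If $A=H$, the term $\nu_n(A)$ is the same for both limbs. Hence $B<C_i$ if and only if $B'<C_i'$.

A component $X$ of period at most $n$ satisfies $B<X$ exactly when $B<C_i\le X$ for some $i$. So $B<X$ if and only if $B'<X'$. In that case $\lambda_B(X)=-1=\lambda_{B'}(X')$ by Lemma 1(b). For the remaining $X\neq B$ both values are $1$. It also follows that $\beta_n(B)=\beta_n(B')$, so $w(B)=w(B')$ by Lemma 1(a). This proves (3).

*Tuning.* Fix $B\subset L$. We prove $(B*C)'=B'*C$ by induction on $|C|$. Let $A\subset L$ have period less than $|B||C|$. By induction, $A=B*X$ if and only if $A'=B'*X$.

If there is such an $X$, then $\lambda_A\circ\tau_B$ and $\lambda_{A'}\circ\tau_{B'}$ both equal $\lambda_X$. Otherwise both are constant by (C), with the same value $\lambda_A(B)=\lambda_{A'}(B')$. So the second identity of (2) holds for this $A$. Evaluating it on $C$ gives
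$$\lambda_{A'}(B'*C)=\lambda_A(B*C)=\lambda_{A'}\big((B*C)'\big).$$
For components $X$ outside $L'$, the function $\lambda_X$ is constant on $L'$. Hence (U) gives $(B*C)'=B'*C$. As $|C|$ grows, the argument also yields the second identity for every $A$. ∎

## 4. Retracting onto a small copy

**Lemma 3.** *Let $|A|\ge2$, and let $c_0\in M_A$ be infinitely renormalizable. There are a neighborhood $N$ of $c_0$ and a constant $\kappa$ such that every decoration $D$ of $M_A$ meeting $N$ satisfies*
$$\operatorname{diam}D\le\kappa\operatorname{dist}(c_0,D).$$

*Proof.* We will surround $D$ by an annulus of definite modulus that separates it from $c_0$.

Choose small copies $M_A=M_1\supsetneq M_2\supsetneq M_3\supsetneq M_4\ni c_0$. Denote their periods, wakes, sectors and strips by $n_i,W_i,V_i,Z_i,Y_i$. Put
$$S_k=\bigcup_{0\le j<n_k}f_c^j(\overline{Y_k}).$$
This set contains $\partial V_k$, $\partial Z_k$ and all their forward images. We claim that for $i<k$ and $c\in W_k$,
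$$\overline{V_k}\subset V_i\qquad\text{and}\qquad S_k\cap\overline{Z_i}=\emptyset. \tag{4}$$

The inclusion holds because the angles are nested and rays of different periods land at different points. Next, each connected set $f_c^j(\overline{Y_k})$ with $j<n_k$ has the later image $\overline{V_k}\subset V_i$. By (N) it misses $\partial Z_i$. Whether it lies in $Z_i$ is decided by the angle $2^j\theta^-_k$ of one of its rays, so it does not depend on $c$. For $c=c_0$ the set contains $f_{c_0}^j(c_0)$, which is not in $Z_i$ by (R). This proves (4).

Put
$$\Lambda=\{c\in W_3:G_c(c)<1\},\qquad\Lambda_0=\{c\in W_4:G_c(c)<3/4\}\Subset\Lambda .$$
The orbit of $c_0$ avoids $\overline{Z_2(c_0)}$. So we can choose a neighborhood $N\subset W_4$ of $c_0$ on which $c,f_c(c)\notin Z_2(c)$.

Let $D$ be a decoration containing a point $b\in N$. It misses the root of $W_4$, which lies in $M_1$. Hence $D\subset\Lambda_0$.

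**Step 1: three entry times.** By (R), each $c\in D$ has a first time $n$ with $f_c^n(c)\in Z_1(c)$. By (N), no earlier point of the orbit lies on $\partial Z_1(c)$. So $n$ is locally constant on $D$, and therefore constant.

The orbit of $b$ under $f_b$ stays in $S_2$ until it enters $Z_2$. By (4), it therefore enters $Z_2$ at a first time $m$, with $2\le m\le n$.

If $f_b^j(b)\in V_3(b)$ for some $j$ with $m<j\le n$, let $t$ be the first such $j$ and put $\Sigma=V_3$. Otherwise put $t=n$ and $\Sigma=Z_1$. For $c\in\Lambda$ define
$$T(c)=\Sigma(c)\cap\{G_c<1\},\qquad U(c)=Z_2(c)\cap\{G_c<3\}.$$
These are Jordan domains whose boundaries move holomorphically over $\Lambda$. Note that $t>m$ when $\Sigma=V_3$. So (N) and (4) give, for either choice of $\Sigma$,
$$f_c^{t-m}(\partial Z_2)\cap\overline\Sigma=\emptyset,\qquad f_c^j(\partial V_3)\cap\Sigma=\emptyset\quad(j\ge0). \tag{5}$$

**Step 2: pulling $T$ back to time $m$.** For $m\le j\le t$, let $Q_j(b)$ be the connected component of $f_b^{-(t-j)}(T(b))$ containing $f_b^j(b)$. We show by descending induction that it continues over all of $\Lambda$ as a connected component $Q_j(c)$ of $f_c^{-(t-j)}(T(c))$, bounded by a holomorphically moving Jordan curve.

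This holds for $j=t$. Suppose it holds for some $j>m$.

- If $j=t$ and $\Sigma=V_3$, then $c\in Q_j(c)$ for all $c\in\Lambda$.
- Otherwise $f_b^j(b)\notin V_3(b)$. By (5), $Q_j(c)$ never meets $\partial V_3(c)$. So it lies outside $V_3(c)$ for $c=b$, and by continuity for all $c\in\Lambda$. Since $c\in V_3(c)$, we get $c\notin\overline{Q_j(c)}$.

In both cases the critical value never lies on $\partial Q_j(c)$. As $\Lambda$ is simply connected, the motion of this curve lifts under $f_c$. This gives $Q_{j-1}(c)$.

Put $Q=Q_m$. Among the domains $Q_j(c)$ with $j>m$, only $Q_t(c)$ can contain $c$. So $f_c^{t-m}\colon Q(c)\to T(c)$ has degree at most 2.

By (5) and the choice of potentials, $\overline{Q(c)}$ misses $\partial U(c)$. The domains $Q(b)$ and $U(b)$ share the point $f_b^m(b)$. Hence $\overline{Q(c)}\subset U(c)$ for all $c\in\Lambda$.

For $c\in D$, the point $f_c^m(c)$ cannot lie on $\partial Q(c)$. If it did, $f_c^t(c)$ would be the vertex of $\Sigma(c)$. By (4) and (N) the orbit of that vertex avoids $Z_1(c)$, whereas $f_c^n(c)\in Z_1(c)$. Since $D$ is connected,
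$$f_c^m(c)\in Q(c)\qquad\text{for all }c\in D. \tag{6}$$

**Step 3: a definite annulus for $c_0$.** In this step $c=c_0$. The closure $P$ of the critical orbit contains no periodic point. The curve $\partial T$ meets the filled Julia set only at a periodic or preperiodic point, so $P\cap\partial T=\emptyset$.

Fix an annulus with inner boundary $\partial T$, so thin that its closure misses:

- the set $P$;
- the set $\{G_{c_0}\ge2\}$;
- those of the finitely many ray pairs $f_{c_0}^j(\partial Z_2)$, $j\ge0$, that miss $\overline\Sigma$.

There are only two possible domains $T$. So this annulus has modulus at least $2\mu$, for some $\mu>0$ independent of $D$.

The annulus contains no critical value of $f_{c_0}^{t-m}$. Its lift adjacent to $\partial Q$ is therefore an annulus that covers it with degree at most 2. By (5) the lift misses $\partial U$. Hence
$$\operatorname{mod}\big(U(c_0)\setminus\overline{Q(c_0)}\big)\ge\mu. \tag{7}$$

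**Step 4: transfer to the parameter plane.** The set $\partial U(c)\cup\{G_c\ge2\}$ moves holomorphically over $\Lambda$, respecting Böttcher coordinates. The curve $\partial Q(c)$ moves holomorphically and is disjoint from it. By (H), this motion extends to a motion $g_c$ of $\mathbb C$ based at $c_0$. Put
$$\Phi(c)=g_c^{-1}\big(f_c^m(c)\big).$$
By (6), $\Phi(D)\subset Q(c_0)$. Let $\Omega$ be the connected component containing $D$ of the open set
$$\Phi^{-1}(U(c_0))=\{c\in\Lambda:f_c^m(c)\in U(c)\}.$$

By (R), $\Omega$ contains neither $c_0$ nor the root of $W_4$, since both lie in $M_2$. It also misses the two rays bounding $W_4$. Indeed, for $c$ on these rays, $f_c^m(c)$ has external angle $2^m\theta_4^\pm$, which by (4) is not an angle of $Z_2$. Finally, $G_c(c)<3\cdot2^{-m}\le3/4$ on $\Omega$. Thus $\Omega\subset\Lambda_0$. It follows that $\Phi\colon\Omega\to U(c_0)$ is proper and $K$-quasiregular, with $K$ independent of $D$.

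We show that it has degree one. For $c\in\Omega$, (N) implies that none of $c,f_c(c),\dots,f_c^m(c)$ lies on $\partial Z_2(c)$. So $f_c^{-m}(\partial Z_2(c))$ consists of $2^m$ disjoint ray pairs, which move continuously over $\Omega$ and never pass through $c$.

Since $m$ is the first entry time for $b$, the pullback of $Z_2(b)$ along $b,\dots,f_b^m(b)$ is univalent. It is thus a sector containing $b$, bounded by one of these ray pairs, and its interval of angles $J$ has length less than $2^{-m}$. The continuation of this sector contains $c$ for every $c\in\Omega$. So every $c\in\Omega\setminus M$ has its external angle in $J$.

Now take $z\in U(c_0)$ with $G_{c_0}(z)>2$. The equation $\Phi(c)=z$ implies
$$\varphi_c(c)^{2^m}=\varphi_{c_0}(z),$$
which has at most one solution $c$ with angle in $J$. Such points $z$ form a nonempty open set, so the degree is one.

Therefore $\Phi\colon\Omega\to U(c_0)$ is a $K$-quasiconformal homeomorphism. By (7), the preimage in $\Omega$ of $U(c_0)\setminus\overline{Q(c_0)}$ is an annulus of modulus at least $\mu/K$. It separates $D$ from $c_0$ and $\infty$. Teichmüller's modulus estimate now gives $\operatorname{diam}D\le\kappa\operatorname{dist}(c_0,D)$, with $\kappa$ depending only on $\mu/K$. ∎

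Let $\rho_A\colon M\to M_A$ be the retraction that sends each decoration to its attaching point.

**Corollary 4.** *For $|A|\ge2$, the retraction $\rho_A$ is continuous.*

*Proof.* By the Observation, it suffices to show that only finitely many decorations have diameter above any given $\varepsilon>0$. Suppose not. Then there are distinct decorations $D_k$ with attaching points $a_k\to a\in M_A$, and points $x_k\in D_k$ with $x_k\to x\ne a$.

By Lemma 3, $a$ is not infinitely renormalizable. By (Y), $\lambda_B(a)\ne\lambda_B(x)$ for some $B$. So for large $k$ the function $\lambda_B$ is not constant on $\overline{D_k}$, and by (C) the decoration $D_k$ meets $\overline B$.

In particular $\overline B\not\subset M_A$, so $\overline B\setminus M_A$ is a closed disc with at most one point removed. This set is connected and hence meets only one decoration, a contradiction. ∎

## 5. Proof of the Theorem

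For $|A|\geq 2$, put $\chi_A=\tau_A^{-1}\circ\rho_A\colon M\to M$. This map is continuous by Corollary 4. For every component $C$,
$$\lambda_C\circ\chi_A=\lambda_{A*C}. \tag{8}$$
Indeed, the two sides agree on $M_A$, and by (C) both are constant on the closure of each decoration.

Let $\mathcal A$ be the set of components in $L$. Define continuous maps into the product $M^{\mathcal A}$ by
$$e=(\chi_A)_{A\in\mathcal A}\colon L\to M^{\mathcal A},\qquad e'=(\chi_{A'})_{A\in\mathcal A}\colon L'\to M^{\mathcal A}.$$
We show that they are embeddings with the same image.

Let $R=\bigcup_{B\in\mathcal A}M_B\subset L$, and define $R'\subset L'$ likewise. The set $R$ contains the root of $L$. It also contains every infinitely renormalizable $x\in L$. Indeed, only finitely many copies contain the root of $L$, and any other copy through $x$ lies in $L$ because it is connected.

**The maps $e$ and $e'$ are injective.** Let $x\ne y$ be points of $L$.

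If $x$ is infinitely renormalizable, choose $A\in\mathcal A$ with $x\in M_A$. Since $x$ is not an attaching point, $\rho_A(y)\ne x=\rho_A(x)$.

Otherwise (Y) gives a component $A$ with $\lambda_A(x)\ne\lambda_A(y)$. Then $\lambda_A$ is not constant on $L$, so $A\in\mathcal A$. By (8) with $C=\heartsuit$, we get $\chi_A(x)\ne\chi_A(y)$.

The same argument applies to $e'$. Since $L$ and $L'$ are compact, both maps are embeddings.

**The sets $R$ and $R'$ are dense in $L$ and $L'$.** Otherwise some open disc in the wake of $L$, say, meets $L$ and misses $R$. It contains no center, so it misses $\partial M$ and lies in $L$. It misses the closure of every component, so by (C) every $\lambda_A$ is constant on it. But its points are not infinitely renormalizable. This contradicts (Y).

**We have $e\circ\tau_B=e'\circ\tau_{B'}$ for every $B\in\mathcal A$.** Fix $x\in M$ and $A\in\mathcal A$, and put
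$$u=\chi_A(\tau_Bx),\qquad u'=\chi_{A'}(\tau_{B'}x).$$
By (8) and (2), for every component $C$,
$$\lambda_C(u)=\lambda_{A*C}(\tau_Bx)=\lambda_{A'*C}(\tau_{B'}x)=\lambda_C(u').$$
If $u$ is not infinitely renormalizable, then $u=u'$ by (Y).

If $u$ is infinitely renormalizable, then so is $\tau_Au=\rho_A(\tau_Bx)$. This point is then not an attaching point, so $\tau_Bx=\tau_Au$. Thus $M_A$ and $M_B$ meet, and they are nested. There are two possibilities.

- If $B=A*C$, then $B'=A'*C$, and $u=\tau_Cx=u'$.
- If $A=B*C$, then $x=\tau_Cu$ and $A'=B'*C$. So $\tau_{B'}x=\tau_{A'}u$, and again $u'=u$.

**Conclusion.** We have shown that $e(R)=e'(R')$. By density and compactness, $e(L)=e'(L')$. Hence
$$h=(e')^{-1}\circ e\colon L\to L'$$
is a homeomorphism, and $h\circ\tau_B=\tau_{B'}$ for every component $B\subset L$. In particular, $h$ maps $B=\tau_B(\heartsuit)$ onto $B'=\tau_{B'}(\heartsuit)$, which has the same period. ∎
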